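\documentclass[10pt,a4paper,twoside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
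\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sred}{\mathcal{S}_{\mathrm{red}}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frG}{\mathfrak{G}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[The Einstein-Yang-Mills moduli space around an instanton]{The Einstein-Yang-Mills moduli space around an instanton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moduli space of the Einstein-Yang-Mills system on a compact four-manifold around a Ricci-flat metric coupled to an anti-self-dual instanton. Bunk, Mu\~noz and Shahbazi showed that, for a Calabi-Yau metric, every essential infinitesimal deformation of such a pair is again anti-self-dual. We prove the non-linear statement, with no assumption on the holonomy, the structure group or the obstruction spaces: the anti-self-dual pairs form a union of connected components of the moduli space. This rests on a refinement of their Kuranishi model, valid in every dimension, in which the solutions are the critical points of one analytic function. We then compute exactly the essential deformations that are not anti-self-dual. They occur for at most finitely many scales of the metric and are always obstructed at second order. They do occur on a K3 surface with its reversed orientation, so the infinitesimal theorem, unlike the non-linear one, is false in general. Finally, for structure groups of rank one, we show that every Einstein-Yang-Mills pair on a K3 surface or a four-torus is a Calabi-Yau metric coupled to an instanton.
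\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Introduction and motivation}

This article asks whether an instanton on a compact Ricci-flat four-manifold can be deformed into a solution of the Einstein-Yang-Mills system \eqref{eq:EYM} in which the gauge field acts back on the metric. We answer the question both locally and infinitesimally, and the two answers turn out to be different.

The deformation theory of the system was founded by Bunk, Mu\~noz and Shahbazi \cite{BMS}, following Koiso's work on Einstein metrics and Yang-Mills connections \cite{KoisoE,KoisoYM}. They describe the solutions near an Einstein-Yang-Mills pair $(g,A)$ as an analytic subset of a finite-dimensional manifold, tangent to the space $\HH^1_{(g,A)}$ of essential deformations \cite[Theorem 5.17]{BMS}.\footnote{We follow the numbering of the arXiv version of \cite{BMS}.} In dimension four, a Ricci-flat metric and an anti-self-dual connection always form a solution, called an \emph{anti-self-dual pair}. These pairs define a subspace $\frM_o(P,\frc)$ of the moduli space $\frM(P,\frc)$, and their essential deformations define a subspace $\EE_{(g,A)}\subset\HH^1_{(g,A)}$. The final theorem of \cite{BMS}, Theorem 6.7, states that
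\begin{equation}\label{eq:BMS}
\EE_{(g,A)}=\HH^1_{(g,A)}
\end{equation}
when $(M,g)$ is a Calabi-Yau two-fold with its complex orientation. We know of no later improvement. Since these moduli spaces can be singular, \eqref{eq:BMS} does not by itself say that nearby solutions are anti-self-dual. It also leaves out every other Ricci-flat four-manifold, including a K3 surface with the opposite orientation.

Our methods have several precedents. The Einstein-Hilbert and Yang-Mills functionals, taken separately, are known to be locally constant on their critical sets \cite{Besse,KoisoYM,FM}, and we follow the same route, through the reduction of \L ojasiewicz and Simon \cite{Loj,Simon}. The factorization of the energy-momentum tensor as $F^-\circ F^+$ is standard in Einstein-Maxwell theory \cite{LeBrun}, and Ozuch \cite{Ozuch} has recently used the Lichnerowicz equation with this source to destabilize ALF metrics. The operator $K$ of Section \ref{sec:inf} and the rank argument in Theorem \ref{thm:global} come from the generic metrics theorem of Freed and Uhlenbeck \cite{FU,DK}; see also \cite{BL}. Section \ref{sec:K3} uses the gluing method of Taubes \cite{Taubes} in the presence of a symmetry; see \cite{Qiao} for other equivariant versions.

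\subsection*{Main results}

In Section \ref{sec:potential} we sharpen the Kuranishi model in all dimensions $n\geq3$. Theorem \ref{thm:potential} shows that the solutions near $(g,A)$ are parametrized by the critical points of a single analytic function on $\HH^1_{(g,A)}$. Hence the Yang-Mills energy is locally constant on the moduli space.

In Section \ref{sec:nonlinear} we prove our main result, Theorem \ref{thm:main}:
\begin{quote}
\emph{On every compact oriented four-manifold, for every compact structure group and both signs $\kappa$ of the coupling, $\frM_o(P,\frc)$ is open and closed in $\frM(P,\frc)$.}
\end{quote}
Theorem \ref{thm:global} adds a global statement. If $M$ has no metric of positive scalar curvature, as is the case for K3 and $T^4$, and the group has rank one, then \emph{every} solution is a Ricci-flat metric coupled to a self-dual or anti-self-dual connection. This fails for every group of higher rank.

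In Section \ref{sec:inf} we associate with each anti-self-dual pair a symmetric operator $R$ on a subspace of the instanton obstruction space $H^2_A$. Theorem \ref{thm:inf} gives, for every $\lambda>0$:
\begin{equation*}
\HH^1_{(\lambda g,A)}/\EE_{(\lambda g,A)}\cong\Ker(R-\kappa\lambda)\,.
\end{equation*}
It follows that \eqref{eq:BMS} holds for all but finitely many scales of any Ricci-flat metric. It holds at every scale if $W^+=0$, and also if $\kappa=-1$ and $g$ is linearly stable, in particular if $\kappa=-1$ and $W^-=0$.

Every compact Ricci-flat four-manifold known to us has $W^+=0$ or $W^-=0$, so for these the only remaining case is $\kappa=1$ and $W^-=0$. In Section \ref{sec:K3} we show that \eqref{eq:BMS} is false in that case. Theorem \ref{thm:K3} gives an $\SU(2)$ instanton on any double sextic K3 surface, with the reversed orientation, for which the quotients above have total dimension at least $30$. Appendix \ref{app} collects the standard formulae that we use.

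\subsection*{Open problems}

Two questions are not settled here.
\begin{itemize}
\item Decide whether \eqref{eq:BMS} always holds for $\kappa=-1$. A counterexample would require a linearly unstable compact Ricci-flat four-manifold.
\item For groups of higher rank, Theorem \ref{thm:global} reduces the system on K3 and $T^4$ to Yang-Mills connections with $F^-\circ F^+=0$. Decide whether each of these is locally a product of a self-dual and an anti-self-dual connection.
\end{itemize}

\section{The Kuranishi potential}\label{sec:potential}

\subsection{Preliminaries}

We use the notation of \cite{BMS}. Let $M$ be a closed, connected, oriented manifold of dimension $n\geq3$, and let $\pi\colon P\to M$ be a principal bundle with compact structure group $\G$. Its adjoint bundle $\frG_P$ carries the metric given by an invariant inner product $\frc$ on the Lie algebra. We write $\Gamma(\cA_P)$ for the $\G$-invariant vector fields on $P$, and $\Conf(P)$ for the space of pairs $(g,A)$ formed by a metric on $M$ and a connection on $P$, with the $C^\infty$ topology. Fix $\kappa\in\{-1,1\}$. The functional
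\begin{equation*}
\cS(g,A)=\int_M\big(s^g+\kappa|F_A|^2\big)\,\nu_g
\end{equation*}
is invariant under the group $\Aut(P)$ of equivariant diffeomorphisms of $P$. Its $L^2$ gradient $\cE=(\cE_1,\cE_2)$ is:
\begin{equation}\label{eq:EYM}
\cE_1=-\Ric^g+\tfrac12s^gg+\kappa\big(\tfrac12|F_A|^2g-F_A\circ F_A\big)\,,\qquad \cE_2=2\kappa\,\dd_A^*F_A\,,
\end{equation}
with $\circ$ as in Appendix \ref{app}. The zeros of $\cE$ are the \emph{Einstein-Yang-Mills pairs}, and $\frM(P,\frc)=\cE^{-1}(0)/\Aut(P)$ has the quotient topology. Since $\Tr_g\cE_1=\frac{n-2}{2}s^g+\kappa\frac{n-4}{2}|F_A|^2$, we have:
\begin{equation}\label{eq:onshell}
\cS(g,A)=\frac{2\kappa}{n-2}\norm{F_A}^2_{L^2}\qquad\text{on }\cE^{-1}(0)\,.
\end{equation}

Fix a solution $x_0=(g,A)$ and let $X=\Gamma(T^*M\odot T^*M)\oplus\Omega^1(M,\frG_P)$. After splitting $\Gamma(\cA_P)$ by means of $A$, the infinitesimal action at $x_0$ reads $D(v,\tau)=(\cL_vg,\dd_A\tau+\iota_vF_A)$. The linearization $L=\dd_{x_0}\cE$ is the Hessian of $\cS$, so it is formally self-adjoint. By \cite[Proposition 5.6 and Lemma 5.7]{BMS}, the sequence
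\begin{equation*}
0\to\Gamma(\cA_P)\xrightarrow{D}X\xrightarrow{L}X\xrightarrow{D^*}\Gamma(\cA_P)\to0
\end{equation*}
is a complex whose sequence of principal symbols is exact. Hence $D^*D$ and $L+DD^*$ are elliptic, and $X=\Img D\oplus\Ker D^*$. The space of \emph{essential deformations} is the finite-dimensional space:
\begin{equation*}
\HH^1_{(g,A)}=\Ker L\cap\Ker D^*\cong\Ker L/\Img D\,.
\end{equation*}

Fix an integer $m>\dim P+4$. Let $X^j$ be the $H^j$ Sobolev completion of $X$, with norm $\norm{\cdot}_j$ defined by $(g,A)$, and let $N^j=X^j\cap\Ker D^*$. For small $\xi\in X^m$, let $\tE(\xi)\in X^{m-2}$ be the gradient of $\cS$ at $x_0+\xi$ with respect to the \emph{fixed} $L^2$ product of $x_0$. It differs from $\cE(x_0+\xi)$ by an invertible pointwise linear map, which is the identity at $\xi=0$. Thus it has the same zeros, and $\dd_0\tE=L$. Both $\cS(x_0+\xi)$ and $\tE(\xi)$ are real analytic in $\xi$, because they are built from analytic functions of its two-jet and $H^{m-2}$ is a Banach algebra.

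\subsection{An affine slice}

To keep analyticity evident we work in the affine slice $x_0+N^m$. The next lemma is Ebin's argument \cite{Ebin}.

\begin{lemma}\label{lem:gauge}
For every $\epsilon>0$ there is a neighbourhood of $x_0$ in $\Conf(P)$ in which every $x$ satisfies $u^*x=x_0+\xi$ for some automorphism $u$ of class $H^{m+1}$ and some $\xi\in N^m$ with $\norm{\xi}_m<\epsilon$.
\end{lemma}

\begin{proof}
Regard a pair as the tensor fields $(\pi^*g,A)$ on $P$. For a small invariant vector field $Y$ of class $H^{m+1}$ set $u_Y(p)=\exp_p(Y_p)$, using the invariant metric $\pi^*g+\frc(A,A)$. This is an automorphism of class $H^{m+1}$. The map $(Y,x)\mapsto u_Y^*x$ is $C^1$ from $H^{m+1}\times H^{m+1}$ to $H^m$ \cite{Ebin,IKT}. Consider $(Y,x)\mapsto D^*(u_Y^*x-x_0)$ for $Y\perp\Ker D$. It takes values in the $H^{m-1}$ sections orthogonal to $\Ker D$, and its derivative in $Y$ at $(0,x_0)$ is the isomorphism $D^*D$. The implicit function theorem gives the result.
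\end{proof}

\begin{lemma}\label{lem:bianchi}
If $\xi\in N^m$ is small and $\tE(\xi)$ is $L^2$-orthogonal to $N^{m-2}$, then $x_0+\xi$ is a smooth Einstein-Yang-Mills pair.
\end{lemma}

\begin{proof}
Put $\eta=\tE(\xi)$. Invariance of $\cS$ gives $\langle\eta,DY+\cL_Y\xi\rangle_{L^2}=0$ for all $Y\in\Gamma(\cA_P)$. The term $\cL_Y\xi$ is bilinear and of first order, so $\norm{D^*\eta}_{m-3}\leq C\norm{\xi}_m\norm{\eta}_{m-2}$. By hypothesis $\eta\in\Img D$, so $\norm{\eta}_{m-2}\leq C\norm{D^*\eta}_{m-3}$. Hence $\eta=0$ if $\xi$ is small. Now $\xi$ solves $\tE(\xi)+DD^*\xi=0$, which is elliptic for small $\xi$, and so $\xi$ is smooth.
\end{proof}

\subsection{The local model}

\begin{theorem}\label{thm:potential}
Let $x_0=(g,A)$ be an Einstein-Yang-Mills pair. There are a ball $B\subset\HH^1_{(g,A)}$ centred at $0$ and an analytic embedding $\psi\colon B\to x_0+N^m$, equivariant under the isotropy group of $x_0$, with $\psi(z)=x_0+z+O(|z|^2)$, such that the analytic function $\Sred=\cS\circ\psi$ has the following properties.
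\begin{enumerate}
\item The pair $\psi(z)$ is Einstein-Yang-Mills if and only if $\dd_z\Sred=0$, and in that case it is smooth.
\item For every neighbourhood $B'\subset B$ of $0$, each Einstein-Yang-Mills pair close enough to $x_0$ is equivalent under $\Aut(P)$ to $\psi(z)$ for some critical point $z\in B'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N_\perp^j$ be the $L^2$ complement of $\HH^1_{(g,A)}$ in $N^j$, and let $\Pi$ be the $L^2$ projection of $X^{m-2}$ onto $N_\perp^{m-2}$. The self-adjoint elliptic operator $L+DD^*$ preserves the splitting $\Img D\oplus\Ker D^*$ and equals $L$ on the second summand. Hence $L\colon N^m_\perp\to N^{m-2}_\perp$ is an isomorphism. By the analytic implicit function theorem, the small solutions $(z,w)\in\HH^1_{(g,A)}\times N^m_\perp$ of
\begin{equation*}
\Pi\,\tE(z+w)=0
\end{equation*}
form the graph of an analytic map $w(z)=O(|z|^2)$. It is equivariant by uniqueness. Set $\psi(z)=x_0+z+w(z)$.

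Since $\dd_zw$ takes values in $N^m_\perp$, we have $\dd_z\Sred(\dot z)=\langle\tE(z+w(z)),\dot z\rangle_{L^2}$. Thus $z$ is critical if and only if $\tE(z+w(z))\perp N^{m-2}$, and (1) follows from Lemma \ref{lem:bianchi}.

If $x$ is a solution close to $x_0$, Lemma \ref{lem:gauge} gives a solution $u^*x=x_0+\xi$ with $\xi\in N^m$ small. By uniqueness $u^*x=\psi(z)$, with $z$ small and critical. Both $x$ and $\psi(z)$ are smooth, and $u$ is an isometry between the smooth metrics that they define on $P$. So $u$ is smooth, which proves (2).
\end{proof}

\begin{corollary}\label{cor:energy}
The function $\norm{F_A}^2_{L^2}$ is locally constant on $\frM(P,\frc)$.
\end{corollary}

\begin{proof}
By the gradient inequality of \L ojasiewicz \cite{Loj}, there are $C>0$ and $\theta\in(0,1)$ such that $|\Sred(z)-\Sred(0)|^\theta\leq C|\dd_z\Sred|$ on a neighbourhood $B'$ of $0$. So $\Sred$ is constant on its critical points in $B'$. By Theorem \ref{thm:potential}, $\cS$ is constant on the solutions near $x_0$. Now apply \eqref{eq:onshell}.
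\end{proof}

\section{The moduli space of anti-self-dual pairs}\label{sec:nonlinear}

\subsection{Preliminaries}

From now on $n=4$. We write $F_A=F_A^++F_A^-$ for the self-dual and anti-self-dual parts with respect to $g$. By \eqref{eq:FF} and the Bianchi identity:
\begin{equation}\label{eq:E4}
\cE_1=-\Ric^g+\tfrac12s^gg-2\kappa\,F_A^-\circ F_A^+\,,\qquad\cE_2=4\kappa\,\dd_A^*F_A^+\,,\qquad\Tr_g\cE_1=s^g\,.
\end{equation}
So the Einstein-Yang-Mills system is equivalent to:
\begin{equation}\label{eq:EYM4}
\Ric^g=-2\kappa\,F_A^-\circ F_A^+\,,\qquad\dd_A^*F_A^+=0\,,
\end{equation}
and every solution is scalar-flat. A pair is \emph{anti-self-dual} if $\Ric^g=0$ and $F_A^+=0$. The classes of such pairs form $\frM_o(P,\frc)\subset\frM(P,\frc)$. By Chern-Weil theory there is a constant $q$, depending only on $(P,\frc)$ and the orientation, such that for all $(g,A)\in\Conf(P)$:
\begin{equation}\label{eq:CW}
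\norm{F_A}^2_{L^2}=2\norm{F_A^+}^2_{L^2}+q\,.
\end{equation}

\subsection{Non-linear deformations}

\begin{theorem}\label{thm:main}
Let $M$ be a closed oriented four-manifold, $P$ a principal bundle over $M$ with compact structure group, and $\kappa\in\{-1,1\}$. Then $\frM_o(P,\frc)$ is open and closed in $\frM(P,\frc)$. In particular, every Einstein-Yang-Mills pair that is close to an anti-self-dual pair, or lies in the same connected component of $\frM(P,\frc)$ as one, is anti-self-dual.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:energy} and \eqref{eq:CW}, the function $\norm{F_A^+}^2_{L^2}$ is locally constant on $\frM(P,\frc)$, so its zero set is open and closed. By \eqref{eq:EYM4}, a solution with $F_A^+=0$ is Ricci-flat. Hence this zero set is $\frM_o(P,\frc)$.
\end{proof}

There is also a version for deformations of finite order.

\begin{proposition}\label{prop:jets}
Let $x_t=(g_t,A_t)$ be a smooth curve in $\Conf(P)$ with $x_0$ anti-self-dual. If $\cE(x_t)=O(t^j)$, then $\norm{F_{A_t}^{+}}^2_{L^2}=O(t^j)$, where the self-dual part is taken with respect to $g_t$.
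\end{proposition}

\begin{proof}
As $\cE$ is the gradient of $\cS$, we have $\cS(x_t)-\cS(x_0)=O(t^{j+1})$. By \eqref{eq:E4}, $s^{g_t}=O(t^j)$. By \eqref{eq:CW}:
\begin{equation*}
2\kappa\norm{F_{A_t}^+}^2_{L^2}=\cS(x_t)-\cS(x_0)-\int_Ms^{g_t}\nu_{g_t}=O(t^j)\,.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Theorem \ref{thm:main} fails if a cosmological term $-\Lambda g$ is added to $\cE_1$, as the K\"ahler solutions of \cite{LeBrun} show. On $S^2\times S^2$ take the product of round metrics with curvatures $k_i$ and area forms $\nu_i$. Take the $\U(1)$ curvature $F=k_1\nu_1-k_2\nu_2$, whose cohomology class is fixed, normalizing $\frc$ accordingly. For $\kappa=-1$ and $\Lambda=\frac12$ the equations reduce to $k_1+k_2=1$. Only the midpoint of this segment is anti-self-dual.
\end{remark}

\subsection{Four-manifolds without positive scalar curvature}

We view a $\frG_P$-valued two-form at a point as a linear map $\Lambda^2TM\to\frG_P$, and speak of its image and its rank.

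\begin{theorem}\label{thm:global}
Suppose that $M$ admits no metric of positive scalar curvature.
\begin{enumerate}
\item A pair $(g,A)$ is Einstein-Yang-Mills if and only if $g$ is Ricci-flat, $A$ is Yang-Mills and $F_A^-\circ F_A^+=0$.
\item If the Lie algebra of $\G$ is $\mathfrak{u}(1)$ or $\mathfrak{su}(2)$, this happens if and only if $g$ is Ricci-flat and $A$ is self-dual or anti-self-dual.
\end{enumerate}
The hypothesis holds for K3 and $T^4$, and on these manifolds $g$ is then hyperk\"ahler.
\end{theorem}

\begin{proof}
By a theorem of Bourguignon \cite{KW}, a scalar-flat metric on a closed manifold with no metric of positive scalar curvature is Ricci-flat. With \eqref{eq:EYM4} this proves (1). The hypothesis holds for K3 by \cite{Lich} and for $T^4$ by \cite{GL}. Ricci-flat metrics on K3 are hyperk\"ahler by \cite{Hitchin}, and on $T^4$ they are flat by Bochner's theorem.

For (2), suppose that neither $F_A^+$ nor $F_A^-$ vanishes identically. Both are closed and coclosed for $\dd_A$, so by unique continuation \cite{Aronszajn} neither vanishes on an open set. Hence on some open set both have constant positive rank. Their images are orthogonal, because $F_A^-\circ F_A^+=0$. This is impossible for $\mathfrak{u}(1)$.

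For $\mathfrak{su}(2)$, one of the two ranks equals one, say that of $F_A^+$. Locally $F_A^+=\omega\otimes e$, with $\omega$ self-dual and nowhere zero and $|e|=1$. The component of $\dd_AF_A^+=0$ orthogonal to $e$ is $\omega\wedge\dd_Ae=0$. Since $\omega$ is non-degenerate, $\dd_Ae=0$. Then $[F_A,e]=0$, so $F_A^-$ is a multiple of $e$. It is also orthogonal to $e$, so it vanishes on an open set, a contradiction. The converse is clear.
\end{proof}

\begin{remark}
Part (2) fails for every $\G$ of rank at least two. Choose independent elements $\xi_1,\xi_2$ of the unit lattice of a maximal torus, and put $e_i=\xi_i/|\xi_i|$. On a flat product $T^2\times T^2$ with areas $|\xi_i|$ and area forms $\nu_i$ there is a connection with curvature $F=\nu_1\otimes e_1+\nu_2\otimes e_2$. The forms $F^\pm=\frac12(\nu_1\pm\nu_2)\otimes(e_1\pm e_2)$ are parallel and non-zero, and they have orthogonal images. For $\G=\SU(3)$ and $\xi_1\perp\xi_2$ the bundle has $c_2=0$, so it is trivial and also carries flat connections. Thus $\frM_o(P,\frc)$ can be a non-empty proper subset of $\frM(P,\frc)$.
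\end{remark}

\section{Infinitesimal deformations of anti-self-dual pairs}\label{sec:inf}

\subsection{The linearized system}

Let $(g,A)$ be an anti-self-dual pair. We write $\Omega^+$ for the self-dual $\frG_P$-valued two-forms, and TT for traceless and divergence-free. Define the finite-dimensional spaces:
\begin{equation*}
H^2_A=\{\beta\in\Omega^+\mid\dd_A^*\beta=0\}\,,\qquad\varepsilon(g)=\{k\text{ TT}\mid\Delta_Lk=0\}\,.
\end{equation*}
Then $\Omega^+=H^2_A\oplus\Img\dd_A^+$ orthogonally. Let $K$ be the bundle map from $\Lambda^+\otimes\frG_P$ to traceless symmetric tensors given by $K\beta=F_A\circ\beta$. Its adjoint $K^*$, defined on all symmetric tensors, vanishes on multiples of $g$. Let $\frb(h,a)$ be the derivative of $(g,A)\mapsto F_A^+$ in the direction $(h,a)\in X$. The space of anti-self-dual essential deformations of \cite[\S6.3]{BMS} is:
\begin{equation*}
\EE_{(g,A)}=\{(h,a)\in\Ker D^*\mid\dd_g\Ric(h)=0\,,\ \frb(h,a)=0\}\,.
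\end{equation*}

\begin{lemma}\label{lem:lin}
The following hold.
\begin{enumerate}
\item $\frb(h,a)=\dd_A^+a-\frac12K^*h\in\Omega^+$, and $\frb\circ D=0$.
\item $K\beta$ is TT for every $\beta\in H^2_A$.
\item $L(h,a)=0$ if and only if $\beta=\frb(h,a)$ belongs to $H^2_A$ and $\dd_g\Ric(h)=-2\kappa K\beta$.
\end{enumerate}
In particular, $\EE_{(g,A)}$ is the kernel of $\frb$ on $\HH^1_{(g,A)}$.
\end{lemma}

\begin{proof}
Let $\dot\ast$ be the variation of the Hodge operator along $h$, so that $\frb=\dd_A^+a+\frac12\dot\ast F_A$. Differentiating $\ast^2=1$ shows that $\dot\ast F_A$ is self-dual. For $\beta\in\Omega^+$, Equation \eqref{eq:star} gives $\langle\beta,\dot\ast F_A\rangle=-g(h,K\beta)$. Hence $\dot\ast F_A=-K^*h$. Moreover $\frb\circ D=0$, because automorphisms near the identity preserve the equation $F_A^+=0$. This proves (1).

By (1), $K^*\cL_vg=2\dd_A^+(\iota_vF_A)$ for every vector field $v$. So $K\beta$ is orthogonal to all $\cL_vg$ when $\beta\in H^2_A$, which proves (2).

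Finally, $F_A^+$ and $\Ric^g$ vanish, so differentiating \eqref{eq:E4} gives:
\begin{equation*}
L(h,a)=\Big(-\dd_g\Ric(h)+\tfrac12\Tr_g(\dd_g\Ric(h))\,g-2\kappa K\beta\,,\ 4\kappa\,\dd_A^*\beta\Big)\,.
\end{equation*}
The trace of the first entry is $\Tr_g(\dd_g\Ric(h))$, and (3) follows.
\end{proof}

\subsection{The essential deformations}

Let $\Delta_L^{-1}$ be the inverse of the Lichnerowicz Laplacian on the TT tensors orthogonal to $\varepsilon(g)$.

\begin{definition}
Set $V=\{\beta\in H^2_A\mid K\beta\perp\varepsilon(g)\}$, and let $R\colon V\to V$ be the symmetric operator determined by:
\begin{equation*}
\langle R\beta,\beta'\rangle_{L^2}=2\,\langle\Delta_L^{-1}K\beta,K\beta'\rangle_{L^2}\,,\qquad\beta,\beta'\in V\,.
\end{equation*}
\end{definition}

\begin{theorem}\label{thm:inf}
Let $(g,A)$ be any anti-self-dual pair. For every $\lambda>0$ there is an exact sequence:
\begin{equation*}
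0\to\EE_{(\lambda g,A)}\to\HH^1_{(\lambda g,A)}\xrightarrow{\ \frb\ }\Ker(R-\kappa\lambda)\to0\,.
\end{equation*}
Every element of $\HH^1_{(\lambda g,A)}\setminus\EE_{(\lambda g,A)}$ is obstructed at second order: it is not the velocity of any curve $x_t$ with $x_0=(\lambda g,A)$ and $\cE(x_t)=O(t^3)$.
\end{theorem}

\begin{proof}
Replacing $g$ by $\lambda g$ does not change $H^2_A$, $\varepsilon(g)$, or the $L^2$ products of two-forms and symmetric two-tensors. It multiplies both $K$ and $\Delta_L$ by $\lambda^{-1}$. So it preserves $V$ and replaces $R$ by $\lambda^{-1}R$, and we may assume $\lambda=1$. By Lemma \ref{lem:lin}, it suffices to prove that $\frb(\Ker L)=\Ker(R-\kappa)$.

Let $(h,a)\in\Ker L$ and $\beta=\frb(h,a)\in H^2_A$. By \eqref{eq:York}, after subtracting an element of $\Img D$ we may assume $h=k+\phi g$ with $k$ TT. The trace of $\dd_g\Ric(h)=-2\kappa K\beta$ gives $\Delta\phi=0$ by \eqref{eq:dRic}. So $\phi$ is constant, and:
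\begin{equation*}
\Delta_Lk=-4\kappa K\beta\,.
\end{equation*}
Hence $\beta\in V$ and $k=-4\kappa\Delta_L^{-1}K\beta+k_0$ with $k_0\in\varepsilon(g)$. Pair $\beta=\dd_A^+a-\frac12K^*k$ with any $\beta'\in V$. Since $\dd_A^*\beta'=0$ and $K\beta'\perp k_0$:
\begin{equation*}
\langle\beta,\beta'\rangle_{L^2}=-\tfrac12\langle k,K\beta'\rangle_{L^2}=\kappa\langle R\beta,\beta'\rangle_{L^2}\,.
\end{equation*}
That is, $R\beta=\kappa\beta$.

Conversely, let $\beta\in V$ satisfy $R\beta=\kappa\beta$. Then $\eta=\beta-2\kappa K^*\Delta_L^{-1}K\beta$ is orthogonal to $V$. By the definition of $V$, its orthogonal complement in $H^2_A$ is the projection of $K^*\varepsilon(g)$ to $H^2_A$. So there is $k_0\in\varepsilon(g)$ such that $\eta+\frac12K^*k_0\perp H^2_A$, and therefore $\eta+\frac12K^*k_0=\dd_A^+a$ for some $a$. Put $k=-4\kappa\Delta_L^{-1}K\beta+k_0$. Then $\frb(k,a)=\beta$ and $\dd_g\Ric(k)=\frac12\Delta_Lk=-2\kappa K\beta$. By Lemma \ref{lem:lin}, $L(k,a)=0$.

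For the last claim, any curve through $x_0$ has $\norm{F^+_{A_t}}^2_{L^2}=t^2\norm{\frb(\dot x_0)}^2_{L^2}+O(t^3)$. If $\cE(x_t)=O(t^3)$, Proposition \ref{prop:jets} forces $\frb(\dot x_0)=0$.
\end{proof}

The metric $g$ is \emph{linearly stable} if $\Delta_L\geq0$ on TT tensors.

\begin{corollary}\label{cor:inf}
Let $(g,A)$ be an anti-self-dual pair.
\begin{enumerate}
\item $\EE_{(\lambda g,A)}=\HH^1_{(\lambda g,A)}$ for all but at most $\dim H^2_A$ values of $\lambda>0$.
\item If $W^+=0$, then $\EE_{(g,A)}=\HH^1_{(g,A)}$ for both values of $\kappa$.
\item If $g$ is linearly stable, which holds when $W^-=0$, then $\EE_{(g,A)}=\HH^1_{(g,A)}$ for $\kappa=-1$, whereas for $\kappa=1$:
\begin{equation*}
\sum_{\lambda>0}\dim\big(\HH^1_{(\lambda g,A)}/\EE_{(\lambda g,A)}\big)=\dim K(V)\,.
\end{equation*}
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) holds because $R$ has at most $\dim V$ eigenvalues.

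Suppose $W^+=0$. By \eqref{eq:W2}, every $\beta\in H^2_A$ is parallel. The bundle $\Lambda^+$ is flat, so locally $\beta=\sum_i\omega_i\otimes\beta_i$ with $\omega_i$ and $\beta_i$ parallel. The anti-self-dual forms $\frc(F_A,\beta_i)$ are closed, hence harmonic. By \eqref{eq:half}, $K\beta=\sum_i\frc(F_A,\beta_i)\circ\omega_i$ is annihilated by $\Delta_L$, so $K\beta\in\varepsilon(g)$. Thus $K$ vanishes on $V$ and $R=0$, which proves (2).

If $g$ is linearly stable, then $\Delta_L^{-1}$ is positive definite. So $R\geq0$ and $\Ker R=V\cap\Ker K$, which gives (3). Stability for $W^-=0$ follows from \eqref{eq:half}.
\end{proof}

\begin{remark}
Part (2) contains \cite[Theorem 6.7]{BMS}, which we have not used. The proof in the arXiv version of \cite{BMS} treats $F_A$ as orthogonal to certain parallel sections of $\frG_P$. This need not hold for reducible connections, for instance when $\G=\U(1)$. The argument above covers them by using the linearized Einstein equation, which is what forces $\beta\in V$.
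\end{remark}

\section{Exceptional deformations on a K3 surface}\label{sec:K3}

By Corollary \ref{cor:inf}, to violate \eqref{eq:BMS} we need an instanton whose obstruction space is large compared with $\varepsilon(g)$. We construct one of negative expected dimension, using an involution that removes the obstructions to gluing.

\subsection{Invariant instantons}

\begin{proposition}\label{prop:glue}
Let $(M,g)$ be a closed oriented Riemannian four-manifold. Let $\sigma\neq\mathrm{id}$ be an orientation-preserving isometric involution that fixes no non-zero self-dual harmonic two-form. Then there are an $\SU(2)$ bundle $P$ with $c_2=2$, an involution of $P$ lifting $\sigma$, and an invariant anti-self-dual connection $A$, such that $P$ is equivariantly trivial near the fixed set of $\sigma$ and $F_A$ has rank three on a non-empty open set.
\end{proposition}

\begin{proof}
We follow Taubes \cite{Taubes}. In this proof $\norm{\cdot}_p$ is the $L^p$ norm, and $C,c$ are positive constants independent of the small parameter $\rho$.

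\emph{Step 1: the approximate solution.} Choose a point $y\neq\sigma y$, and $r_0>0$ below half the injectivity radius such that the balls of radius $2r_0$ about $y$ and $\sigma y$ are disjoint. Take oriented normal coordinates at $y$, with radius $r$. On $\RR^4\setminus\{0\}$ the standard anti-self-dual instanton of scale $\rho$ is:
\begin{equation*}
\theta_\rho=\frac{\rho^2}{r^2+\rho^2}\,\gamma^{-1}\dd\gamma\,,
\end{equation*}
where $\gamma$ is the radial projection to $S^3$ followed by a suitable isometry onto $\SU(2)$. It extends over the origin after a gauge transformation by $\gamma$. Its curvature is a conformal isomorphism from the Euclidean $\Lambda^-$ to $\mathfrak{su}(2)$, of norm proportional to $\rho^2/(r^2+\rho^2)^2$.

Let $\chi$ be a fixed cut-off function, equal to $1$ for $r\leq r_0$ and supported in $r<2r_0$. On $M'=M\setminus\{y,\sigma y\}$ define $A_\rho=\chi\theta_\rho+\sigma^*(\chi\theta_\rho)$. This extends to a connection on a bundle $P$ with $c_2=2$. The involution $\sigma\times\mathrm{id}$ of $M'\times\SU(2)$ extends to $P$ and preserves $A_\rho$. The fixed set of $\sigma$ lies in $M'$.

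Write $F_\rho$, $\dd_\rho$, $\nabla_\rho$ for the curvature and derivatives of $A_\rho$. As $g$ is Euclidean up to $O(r^2)$, on each ball we have $|F_\rho|\leq C\rho^2/(r^2+\rho^2)^2$ and $|F_\rho^+|\leq C\rho^2/(r^2+\rho^2)$. Integrating:
\begin{equation}\label{eq:errors}
\norm{F_\rho}_4\leq C\rho^{-1}\,,\quad\norm{F^+_\rho}_\infty\leq C\,,\quad\norm{F^+_\rho}_2\leq C\rho^2|\log\rho|^{1/2}\,,\quad\norm{F^+_\rho}_{4/3}\leq C\rho^2\,.
\end{equation}

\emph{Step 2: a uniform bound.} By Kato's inequality, the Sobolev inequality $\norm{u}_4\leq C(\norm{\nabla_\rho u}_2+\norm{u}_2)$ holds uniformly in $\rho$. With \eqref{eq:W2} and the bound on $\norm{F_\rho^+}_\infty$, this gives for $u\in\Omega^+$:
\begin{equation}\label{eq:apriori}
\norm{\nabla_\rho u}_2+\norm{u}_4\leq C\big(\norm{\dd_\rho^*u}_2+\norm{u}_2\big)\,.
\end{equation}
We claim that for small $\rho$ and \emph{invariant} $u$:
\begin{equation}\label{eq:gap}
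\norm{u}_4\leq C\norm{\dd^*_\rho u}_2\,.
\end{equation}
If not, by \eqref{eq:apriori} there are $\rho_j\to0$ and invariant $u_j$ with $\norm{u_j}_2=1$ and $\norm{\dd_{\rho_j}^*u_j}_2\to0$. On compact subsets of $M'$ the connections $A_{\rho_j}$ converge smoothly to the product connection. By \eqref{eq:apriori}, a subsequence of $u_j$ converges in $L^2_{\mathrm{loc}}(M')$ to an invariant self-dual $\mathfrak{su}(2)$-valued form $u\in L^4(M)$, with $\dd^*u=0$ on $M'$. The uniform $L^4$ bound prevents loss of mass at the two points, so $\norm{u}_2=1$. Cut-off functions at scale $\delta$ around these points have differentials of size $O(\delta^2)$ in $L^{4/3}$, so $\dd^*u=0$ weakly on all of $M$. The components of $u$ are then invariant self-dual harmonic forms, not all zero. This contradicts the hypothesis.

\emph{Step 3: a right inverse.} By \eqref{eq:gap}, the self-adjoint elliptic operator $\dd_\rho^+\dd_\rho^*$ is invertible on invariant sections. For an invariant self-dual $f\in L^2$, put $u=(\dd_\rho^+\dd_\rho^*)^{-1}f$ and $Qf=a=\dd_\rho^*u$, so that $\dd_\rho^+a=f$. From $\norm{a}_2^2=\langle f,u\rangle_{L^2}\leq\norm{f}_{4/3}\norm{u}_4$ and \eqref{eq:gap} we get:
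\begin{equation*}
\norm{a}_2\leq C\norm{f}_{4/3}\,.
\end{equation*}
By \eqref{eq:W1}, $\norm{\dd_\rho^*a}_2\leq C\norm{F_\rho^+}_\infty\norm{u}_2\leq C\norm{a}_2$. The Weitzenb\"ock formula in \eqref{eq:W1}, H\"older's inequality and \eqref{eq:errors} now give:
\begin{equation*}
\norm{\nabla_\rho a}_2^2+\norm{a}_4^2\leq C\big(\norm{f}_2^2+\norm{a}_2^2+\rho^{-1}\norm{a}_2\norm{a}_4\big)\,.
\end{equation*}
Absorb $\norm{a}_4$ on the left and set $\norm{f}_*=\norm{f}_2+\rho^{-1}\norm{f}_{4/3}$. We obtain:
\begin{equation}\label{eq:Q}
\norm{\nabla_\rho Qf}_2+\norm{Qf}_4+\rho^{-1}\norm{Qf}_2\leq C\norm{f}_*\,.
\end{equation}

\emph{Step 4: the solution.} The connection $A=A_\rho+Qf$ is anti-self-dual if and only if:
\begin{equation*}
f=-F_\rho^+-(Qf\wedge Qf)^+\,.
\end{equation*}
By \eqref{eq:errors}, $\norm{F_\rho^+}_*\leq C\rho$. By H\"older's inequality and \eqref{eq:Q}:
\begin{equation*}
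\norm{(Qf\wedge Qf')^+}_*\leq C\big(\norm{Qf}_4+\rho^{-1}\norm{Qf}_2\big)\norm{Qf'}_4\leq C\norm{f}_*\norm{f'}_*\,.
\end{equation*}
For small $\rho$ the contraction principle gives an invariant solution with $\norm{f}_*\leq C\rho$.

To see that $a=Qf=\dd_\rho^*u$ is smooth, fix $\rho$ and write $a=a_1+a_2$ invariantly, with $a_1$ smooth and $\norm{a_2}_4$ as small as we wish. On invariant sections, the operator $w\mapsto\dd_\rho^+\dd_\rho^*w+(a_2\wedge\dd_\rho^*w)^+$ is then invertible from $W^{2,p}$ to $L^p$ for both $p=2$ and $p=3$. It sends $u\in W^{2,2}$ to $-F_\rho^+-(a_1\wedge a)^+\in L^4$. Hence $u\in W^{2,3}$ and $a\in L^{12}$. The equation then gives $u\in W^{2,6}$, and Schauder estimates give smoothness.

\emph{Step 5: the rank.} By \eqref{eq:Q}, $\norm{F_A-F_\rho}_2\leq C\rho$. On the ball $r\leq\rho$, the distance from $F_\rho$ to the linear maps of rank at most two is at least $c\rho^{-2}$. If $F_A$ had rank at most two everywhere, we would get $\norm{F_A-F_\rho}_2\geq c$, which is false for small $\rho$. So $F_A$ has rank three at some point, and hence on an open set.
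\end{proof}

\subsection{The double sextic}

Let $Z\to\mathbb{CP}^2$ be the double cover branched along a smooth sextic, and let $\sigma$ be the covering involution. Then $Z$ is a K3 surface. The invariant part of $H^2(Z,\RR)$ is the line spanned by the pull-back of the hyperplane class, which is a K\"ahler class. By Yau's theorem \cite{Yau}, this class contains a unique Ricci-flat K\"ahler form $\omega$. Its metric $g$ is $\sigma$-invariant by uniqueness. Let $M$ be $Z$ with the reversed orientation, so that $W^-=0$.

\begin{theorem}\label{thm:K3}
Let $\kappa=1$. There is an anti-self-dual $\SU(2)$ connection $A$ over $(M,g)$, with $c_2=2$, such that:
\begin{equation*}
\sum_{\lambda>0}\dim\big(\HH^1_{(\lambda g,A)}/\EE_{(\lambda g,A)}\big)\geq30\,.
\end{equation*}
In particular, for some $\lambda>0$ the pair $(\lambda g,A)$, a Calabi-Yau metric coupled to an instanton, has essential deformations that are not anti-self-dual. None of them is integrable.
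\end{theorem}

\begin{proof}
Let $\cH^\pm$ be the spaces of self-dual and anti-self-dual harmonic forms of $M$. With our orientation, $\cH^-$ is three-dimensional, consists of parallel forms and contains $\omega$, while $\dim\cH^+=19$. The only invariant harmonic two-forms are the multiples of $\omega$. So $\sigma$ acts as $-1$ on $\cH^+$, and with eigenvalues $(1,-1,-1)$ on $\cH^-$. Thus Proposition \ref{prop:glue} applies, and we let $A$ be the connection it provides.

\emph{The map $K$ is injective on $H^2_A$.} If $K\beta=0$, the images of $F_A$ and $\beta$ are orthogonal. So $\beta$ vanishes on the open set where $F_A$ has rank three. By \eqref{eq:W2} and unique continuation \cite{Aronszajn}, $\beta=0$.

\emph{The odd part of $H^2_A$.} Let $H^i_A$ be the cohomology of the elliptic complex
\begin{equation*}
\Omega^0(M,\frG_P)\xrightarrow{\dd_A}\Omega^1(M,\frG_P)\xrightarrow{\dd_A^+}\Omega^+\,.
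\end{equation*}
A parallel section of $\frG_P$ commutes with $F_A$, so $H^0_A=0$. For $\tau\in\{1,\sigma\}$ put $\ell(\tau)=\sum_i(-1)^i\Tr(\tau|H^i_A)$. The index formula of \cite{AHS} gives:
\begin{equation*}
\ell(1)=3(1-b_1+b^+)-8c_2=60-16=44\,.
\end{equation*}
By the Lefschetz formula of Atiyah, Segal and Singer \cite{ASS}, $\ell(\sigma)$ depends on $\frG_P$ only through its restriction, as an equivariant bundle, to the fixed set of $\sigma$. There it is trivial of rank three, with trivial action. So $\ell(\sigma)$ is three times the Lefschetz number of the untwisted complex:
\begin{equation*}
\ell(\sigma)=3\big(1-0+\Tr(\sigma|\cH^+)\big)=3(1-19)=-54\,.
\end{equation*}
Writing ``odd'' for the $(-1)$-eigenspace of $\sigma$, we conclude that:
\begin{equation*}
\dim(H^2_A)^{\mathrm{odd}}\geq\dim(H^2_A)^{\mathrm{odd}}-\dim(H^1_A)^{\mathrm{odd}}=\tfrac12\big(\ell(1)-\ell(\sigma)\big)=49\,.
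\end{equation*}

\emph{The space $V$.} By \eqref{eq:half}, the kernel of $\Delta_L$ on traceless tensors is $\cH^-\circ\cH^+\cong\cH^-\otimes\cH^+$. Its odd part is $\omega\circ\cH^+$, so $\dim\varepsilon(g)^{\mathrm{odd}}\leq19$. The map $K$ is equivariant. Hence, for odd $\beta$, the tensor $K\beta$ is automatically orthogonal to the even part of $\varepsilon(g)$. The condition $\beta\in V$ therefore imposes at most $19$ linear equations on $(H^2_A)^{\mathrm{odd}}$, and:
\begin{equation*}
\dim K(V)=\dim V\geq49-19=30\,.
\end{equation*}
The inequality now follows from Corollary \ref{cor:inf}(3), and non-integrability from Theorem \ref{thm:inf}.
\end{proof}

\appendix

\section{Formulae in Riemannian geometry}\label{app}

The following facts are standard; see \cite{Besse,DK,FU}. Forms carry the determinant metric, combined with $\frc$ when they take values in $\frG_P$. For two-forms $\alpha,\beta$ we set:
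\begin{equation*}
(\alpha\circ\beta)(v,w)=\tfrac12\big(\langle\iota_v\alpha,\iota_w\beta\rangle+\langle\iota_w\alpha,\iota_v\beta\rangle\big)\,,\qquad\text{so that}\quad\Tr_g(\alpha\circ\beta)=2\langle\alpha,\beta\rangle\,.
\end{equation*}
Differentiating $\frc(\alpha\wedge\ast\beta)=\langle\alpha,\beta\rangle\nu_g$ along a variation $h$ of the metric gives:
\begin{equation}\label{eq:star}
\frc(\alpha\wedge\dot\ast\beta)=\big(\tfrac12\Tr_g(h)\langle\alpha,\beta\rangle-g(h,\alpha\circ\beta)\big)\nu_g\,.
\end{equation}

Now let $n=4$. If $\alpha$ and $\beta$ are both self-dual or both anti-self-dual, then $\alpha\circ\beta=\frac12\langle\alpha,\beta\rangle g$. On real forms, $\circ$ is a parallel isometry from $\Lambda^-\otimes\Lambda^+$ onto the traceless symmetric tensors. Consequently:
\begin{equation}\label{eq:FF}
F\circ F=\tfrac12|F|^2g+2\,F^-\circ F^+\,.
\end{equation}
Moreover, for $\frG_P$-valued forms $\alpha^-$ and $\beta^+$ of opposite duality, $\alpha^-\circ\beta^+=0$ if and only if their images in $\frG_P$ are orthogonal.

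On a closed manifold every symmetric two-tensor can be written as:
\begin{equation}\label{eq:York}
h=k+\phi g+\cL_vg\,,\qquad k\ \text{TT}\,.
\end{equation}
If $g$ is Ricci-flat, the Lichnerowicz Laplacian $\Delta_L$ is self-adjoint and elliptic, it preserves TT tensors, and:
\begin{equation}\label{eq:dRic}
\dd_g\Ric(k)=\tfrac12\Delta_Lk\,,\qquad\Tr_g\big(\dd_g\Ric(k+\phi g)\big)=3\Delta\phi\,.
\end{equation}

Let $\{\cdot,\cdot\}$ denote universal bilinear bundle maps. For any connection $A$, any $u\in\Omega^+$ and any $a\in\Omega^1(M,\frG_P)$:
\begin{gather}
2\dd_A^+\dd_A^*u=\nabla_A^*\nabla_Au+\tfrac13s^gu-2W^+(u)+\{F_A^+,u\}\,,\label{eq:W2}\\
2\dd_A^*\dd_A^+a+\dd_A\dd_A^*a=\nabla_A^*\nabla_Aa+\Ric^g(a)+\{F_A,a\}\,,\qquad\dd_A^*\dd_A^*u=\{F_A^+,u\}\,.\label{eq:W1}
\end{gather}

Finally, suppose that $g$ is Ricci-flat and $W^\pm=0$, so that $\Lambda^\pm$ is flat. The Lichnerowicz Laplacian commutes with parallel bundle maps, and on forms it is the Hodge Laplacian $\Delta$. Hence, for a local parallel section $\omega$ of $\Lambda^\pm$ and any section $\eta$ of $\Lambda^\mp$:
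\begin{equation}\label{eq:half}
\Delta_L(\omega\circ\eta)=\omega\circ\Delta\eta\,.
\end{equation}
So on traceless tensors $\Delta_L$ is the Hodge Laplacian of $\Lambda^\mp$ twisted by the flat bundle $\Lambda^\pm$. In particular, it is non-negative.

\begin{thebibliography}{99}

\bibitem{Aronszajn} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London A 362 (1978), 425--461.

\bibitem{ASS} M. F. Atiyah and G. B. Segal, \emph{The index of elliptic operators II}, Ann. of Math. 87 (1968), 531--545; M. F. Atiyah and I. M. Singer, \emph{III}, ibid., 546--604.

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

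\bibitem{BL} J.-P. Bourguignon and H. B. Lawson, \emph{Stability and isolation phenomena for Yang-Mills fields}, Comm. Math. Phys. 79 (1981), 189--230.

\bibitem{BMS} S. Bunk, V. Mu\~noz and C. S. Shahbazi, \emph{The local moduli space of the Einstein-Yang-Mills system}, Asian J. Math. 29 (2025), 201--252, arXiv:2311.07572.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{Ebin} D. G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. 15 (1970), 11--40.

\bibitem{FM} P. M. N. Feehan and M. Maridakis, \emph{\L ojasiewicz-Simon gradient inequalities for coupled Yang-Mills energy functions}, arXiv:1510.03815.

\bibitem{FU} D. S. Freed and K. K. Uhlenbeck, \emph{Instantons and four-manifolds}, Springer, 1984.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group I}, Ann. of Math. 111 (1980), 209--230.

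\bibitem{Hitchin} N. J. Hitchin, \emph{Compact four-dimensional Einstein manifolds}, J. Differential Geom. 9 (1974), 435--441.

\bibitem{IKT} H. Inci, T. Kappeler and P. Topalov, \emph{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. 226 (2013).

\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Prescribing curvatures}, Proc. Sympos. Pure Math. 27, Part 2 (1975), 309--319.

\bibitem{KoisoE} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. 73 (1983), 71--106.

\bibitem{KoisoYM} N. Koiso, \emph{Yang-Mills connections and moduli space}, Osaka J. Math. 24 (1987), 147--171.

\bibitem{LeBrun} C. LeBrun, \emph{The Einstein-Maxwell equations, extremal K\"ahler metrics, and Seiberg-Witten theory}, arXiv:0803.3734.

\bibitem{Lich} A. Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci. Paris 257 (1963), 7--9.

\bibitem{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES lecture notes, 1965.

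\bibitem{Ozuch} T. Ozuch, \emph{Stability of gravitational instantons with a bounded Killing vector field}, arXiv:2608.31008.

\bibitem{Qiao} S. Qiao, \emph{Equivariant gluing theory on regular instanton moduli spaces}, arXiv:2101.09425.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{Taubes} C. H. Taubes, \emph{Self-dual Yang-Mills connections on non-self-dual 4-manifolds}, J. Differential Geom. 17 (1982), 139--170.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
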